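# Proof of a Size-Dependent Transition to Extensive Chaos in a Two-Dimensional Excitable Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bär model of an excitable medium is proved to pass from regular dynamics in small periodic domains to extensive chaos in large ones. For an open set of excitable parameters and every sufficiently large side length $L$, there is a statistically stationary state whose entropy, number of positive Lyapunov exponents, and Lyapunov dimension all lie between positive multiples of $L^2$. The state consists of traveling spots that are deflected by one another's wakes. It contains no spiral defects, so no general bound on the dimension per defect is possible.

---

Simulations of excitable media show disordered states whose complexity grows with the size of the medium. For the model of Bär and Eiswirth [1], Strain and Greenside [2] found numerically that small systems relax quickly, while large ones have a Lyapunov dimension proportional to their area, with three to seven degrees of freedom per spiral defect. Later work related the lifetime of such states to defect statistics [3]. Much less has been proved. Extensive upper bounds on dimension and entropy are known for many dissipative equations [4]. Lower bounds on attractor dimension usually come from unstable equilibria [5] and do not imply chaos. Positive entropy per unit volume has been established for coupled map lattices [6], for a periodically forced Swift-Hohenberg equation [7], and, in the closest earlier result, by Turaev and Zelik [8] for a one-dimensional quintic Ginzburg-Landau equation with broken phase symmetry. We know of no published proof of chaos in the Bär model, extensive or not.

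In this Letter, we prove extensive chaos for the unmodified two-dimensional Bär model in every sufficiently large periodic square, though at parameter values other than those simulated in [2]. As in [7,8], we reduce the field equations to the motion of many localized structures. Ours are spots propelled by their own inhibitor, as in [9], and repelled by wakes, like active droplets [10]. We prescribe polygonal paths and solve for the encounters that produce their corners, in the spirit of the anti-integrable limit [11]. Discrete choices of path then generate entropy and also steer the neutral degrees of freedom, an idea related to blenders [12]. Below we state the model and the results, treat small systems, construct the chaotic states of large systems, and compare their dimension with their number of defects.

The model couples an activator $u$ to an inhibitor $v$:

$$
u_t=\nabla^2u+\frac1\epsilon\,u(1-u)\Big(u-\frac{v+b}{a}\Big),\qquad v_t=f(u)-v. \tag{1}
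$$

Here $f=0$ for $u\le1/3$, $f=1-6.75\,u(u-1)^2$ for $1/3\le u\le1$, and $f=1$ for $u>1$. We take a biperiodic square of side $L$ and continuous fields with values in the invariant region $[0,1]^2$. For $a\le1$, $b/a<1/3$ and small $\epsilon$, the medium is excitable. Its only stable uniform equilibrium is $(0,0)$, and it has one unstable equilibrium $(u^*,v^*)$ with $1/3<u^*<1$. Following [2], a defect is a point where $(u,v)=(u^*,v^*)$.

The global attractor consists of the solutions defined for all real $t$. It is compact, by parabolic regularity and the formula

$$
v(t)=\int_0^\infty e^{-s}f(u(t-s))\,ds. \tag{2}
$$

Let $h(L)$ be its topological entropy. For an ergodic invariant measure $\mu$, let $h_\mu$ be the Kolmogorov-Sinai entropy and $D(\mu)$ the Lyapunov dimension.

**Theorem.** *(i) For all $a,b,\epsilon>0$ there are $L_1,C_+>0$ with the following properties. If $L<L_1$, the attractor contains only spatially uniform states and $h(L)=0$. If $L\ge L_1$, then $h(L)\le C_+L^2$ and $D(\mu)\le C_+L^2$ for every $\mu$.*

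*(ii) There is $\theta_0\in(0,1/3)$ such that, for each $a\in(0,1]$, the following holds on an open set of parameters $(b,\epsilon)$ accumulating at $(a\theta_0,0)$. There are $L_2,C_->0$ such that every $L\ge L_2$ admits an ergodic measure $\mu$ with at least $C_-L^2$ positive Lyapunov exponents and*

$$
C_-L^2\le h_\mu\le h(L)\le C_+L^2,\qquad C_-L^2\le D(\mu)\le C_+L^2 .
$$

*No state in the support of $\mu$ contains a defect.*

Part (i) follows from standard arguments [4,13]. A solution of the linearized equations, or a difference of two solutions, satisfies in $L^2$

$$
\tfrac12\tfrac{d}{dt}\big(\|\delta u\|^2+\|\delta v\|^2\big)\le-\|\nabla\delta u\|^2+C_0\|\delta u\|^2-\tfrac12\|\delta v\|^2, \tag{3}
$$

with $C_0>0$ independent of $L$. Apply this to the difference between a solution on the attractor and a spatial translate of it, for which $\delta u$ has zero mean. If $(2\pi/L)^2>C_0$, the difference decays exponentially. Being bounded for all negative times, it vanishes. The attractor then carries a planar flow, which has zero entropy.

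For any $L$, taking traces of the quadratic form in (3) bounds the Lyapunov exponents:

$$
\lambda_1\le C_0,\qquad \lambda_1+\dots+\lambda_n\le\sum_{k\in(2\pi/L)\mathbb Z^2}\big(C_0+\tfrac12-|k|^2\big)_+-\frac n2 .
$$

The sum over $k$ is $O(1+L^2)$, which gives the bound on $D$. The time-one map is $C^1$ on continuous fields. Its derivative differs from $(\delta u,\delta v)\mapsto(0,e^{-1}\delta v)$ by a compact operator that is also bounded from $L^2$ to continuous fields. Exponents above $-1$ therefore agree in the two norms, and Ruelle's inequality for asymptotically compact $C^1$ maps [14] gives

$$
h_\mu\le\sum_{\lambda_n>0}\lambda_n\le C_0\,\#\{n:\lambda_n>0\}\le C_0D(\mu). \tag{4}
$$

With the variational principle, this proves (i). It also reduces (ii) to finding a compact, invariant, defect-free set with entropy of order $L^2$.

To construct that set, we measure lengths in units of $\sqrt\epsilon$ and put $\theta=b/a$. The activator equation becomes

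$$
\epsilon u_t=\nabla^2u+G(u)-q(u)v,\qquad G=u(1-u)(u-\theta),\quad q=u(1-u)/a. \tag{5}
$$

For $0<\theta<1/2$, the equation $\nabla^2U+G(U)=0$ has a unique positive radial solution decaying at infinity, the critical nucleus. It decreases with radius, $\theta<U(0)<1$, and $U(0)\to0$ as $\theta\to0$. The kernel of $\nabla^2+G'(U)$ is spanned by the components of $\nabla U$. These facts are Theorems 2 and 3 of [15], with powers $3$ and $2$, after rescaling. Nondegeneracy makes $U$ continuous in $\theta$.

Let $\theta_0<1/3$ be the largest $\theta$ with $U(0)=1/3$. We take $\theta$ slightly larger, so that

$$
U(0)=\tfrac13+\eta,\qquad 0<\eta\ll1 .
$$

Then $U$ and its derivatives are $O(e^{-m|x|})$ for a fixed $m>0$. Since $f(\frac13+s)=\frac{27}4s^2(1-s)$ for small $s>0$, and $U''(0)<0$, the nucleus produces inhibitor in a disc of radius $O(\eta^{1/2})$ at the total rate $M=\int f(U)\asymp\eta^3$. Define

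$$
K(x)=\int_0^{U(x)}q,\qquad F=-\nabla K=g(|x|)\,x,\qquad \kappa=\int(\partial_1U)^2,\qquad A=\frac{M}{\kappa\epsilon},
$$

where $g\ge0$. The speed $c$ of a free spot will be determined by

$$
A\int_0^\infty s\,e^{-s}g(cs)\,ds=1. \tag{6}
$$

The value of $A$ given by (6) is continuous in $c$ and tends to infinity with $c$. We can thus fix an interval $(A_1,A_2)$ on which (6), for all small $\eta$, has a solution $c$ in a fixed compact range of large speeds. We require that $mc\ge100$ and that the probability density $\pi(s)=Ase^{-s}g(cs)$, whose mean is $O(1/c)$, have mean less than $1$.

The open set in (ii) is defined by $A_1<A<A_2$ and $\theta-\theta_0$ positive and small. On it, $\epsilon\asymp\eta^3$. From now on, constants $C$ and implied constants do not depend on $\eta$, $L$, or the number of spots.

We first reduce (1) to equations for the spot positions. Call a family of paths $X_i:\mathbb R\to\mathbb R^2$ admissible if $|\dot X_i|\le2c$ and $|X_i-X_j|\ge R=12|\log\eta|/m$ for $i\ne j$. Write $U_i=U(x-X_i(t))$ and $\bar U=\sum U_i$. Let $\delta$ denote the difference between quantities belonging to two families.

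**Lemma 1.** *Each admissible family determines fields $u=\bar U+O(\eta^{5/2})$ and $v=O(\eta^2)$, related by (2), and remainders $r_i(t)$. These inherit any spatial periodicity of the family. For every bounded weight $\omega(t)>0$ with $|\dot\omega|\le\omega/2$,*

$$
|r_i|\le C\eta,\qquad \sup_{i,t}\omega|\delta r_i|\le C\eta\sup_{i,t}\omega\big(|\delta X_i|+|\delta\dot X_i|\big). \tag{7}
$$

*If, for all $i$ and all $t\ge t_0$,*

$$
\dot X_i(t)=A\sum_j\int_0^\infty e^{-s}F\big(X_i(t)-X_j(t-s)\big)\,ds+r_i(t), \tag{8}
$$

*then $(u,v)$ satisfies (5) for $t\ge t_0$ up to an error $O(e^{-(t-t_0)/\epsilon})$.*

To prove this, put $u=\bar U+w$, $\Pi_i=\langle\nabla U_i,w\rangle$ and $\Pi w=\kappa^{-1}\sum_i\Pi_i\cdot\nabla U_i$. We solve (5) with $-\Pi w$ added to its right side. With $\mathcal L=\nabla^2+G'(\bar U)-\Pi$, the modified equation is

$$
(\epsilon\partial_t-\mathcal L)w=\mathcal F:=\epsilon\sum_i\dot X_i\cdot\nabla U_i+G(u)-\sum_iG(U_i)-G'(\bar U)w-q(u)v. \tag{9}
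$$

All overlaps between different $U_i$ are $O(\eta^5)$.

For one spot, the self-adjoint operator $\mathcal L$ is invertible by nondegeneracy. For no spots it is $\nabla^2-\theta$. In general, take a partition of unity $\sum\chi_j^2=1$, with derivatives $O(1/R)$, that isolates each spot and the empty region. Summing the squared estimates for the pieces $\chi_jw$ gives $\|w\|_{H^2}\le C\|\mathcal Lw\|_{L^2}$. In space-time $L^2$,

$$
\|(\pm\epsilon\partial_t-\mathcal L)w\|^2=\|\epsilon w_t\|^2+\|\mathcal Lw\|^2\pm\epsilon\langle\dot{\mathcal L}w,w\rangle ,
$$

and $\dot{\mathcal L}$ is bounded. Hence $\epsilon\partial_t-\mathcal L$ is invertible, uniformly in the family.

Conjugating by $\omega$ times a slowly decaying exponential in $(t/\epsilon,x)$, centered anywhere, is a small perturbation [16]. Let $\|\cdot\|_p$ be the supremum, over times and unit discs, of the spatial $L^p$ norm. We obtain $\|\omega w\|_2\le C\|\omega\mathcal F\|_2$. The planar heat kernel maps $L^2$ to $L^\infty$ with an integrable singularity in time, so Duhamel's formula improves this to

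$$
\|\omega w\|_\infty\le C\|\omega\mathcal F\|_2. \tag{10}
$$

On the ball $\|w\|_\infty\le\eta^2$, the function $f(u)$ is supported in discs of area $O(\eta)$ about the $X_i$. There $f=O(\eta^2)$, $f'=O(\eta)$ and $\nabla U_i=O(\eta^{1/2})$. Consequently

$$
\|v\|_2\le C\eta^{5/2},\qquad \|\omega\,\delta v\|_2\le C\eta^{3/2}\|\omega\,\delta w\|_\infty+C\eta^2\sup\omega|\delta X_i| ,
$$

and the bounds in $\|\cdot\|_1$ are smaller by a factor $\eta^{1/2}$. (At times when some $|\delta X_i|>1$, the bounds on differences follow from those on sizes.) By (10), Eq. (9) defines a contraction on this ball. Its solution has size $O(\eta^{5/2})$ and Lipschitz constant $O(\eta^2)$ in the sense of (7). Uniqueness gives periodicity.

Now pair (9) with $\nabla U_i$, using $\mathcal L\nabla U_i=-\nabla U_i+O(\eta^5)$. The bounds just obtained, and the Lipschitz continuity of $f'$, show that each of the following steps makes an error $O(\eta^4)$ in both size and Lipschitz constant:

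- dropping overlaps, the terms of $G(u)$ nonlinear in $w$, and $\epsilon\langle\partial_t\nabla U_i,w\rangle$;
- replacing $q(u)$ by $q(U_i)$, and $f(u)$ by $\sum_jf(U_j)$;
- replacing each $f(U_j)$ by a point mass $M$, since its first moment vanishes and its second moment is $O(\eta^4)$.

Since $q(U)\nabla U=\nabla K$, the result is

$$
\epsilon\dot\Pi_i+\Pi_i=\epsilon\kappa\Big[\dot X_i-A\sum_j\int_0^\infty e^{-s}F\big(X_i(t)-X_j(t-s)\big)\,ds-r_i\Big],
$$

where $\epsilon\kappa r_i$ collects the errors. This gives (7). When (8) holds, the added term $\Pi w$ decays as claimed, and Lemma 1 follows.

We next need the response of a moving spot to a force. By (6), straight motion at speed $c$ in any direction $e$ solves (8) for one spot with $r=0$. Write the velocity as $(c+p)e+\dot Ye^\perp$, where $e^\perp$ is the left normal. Then (8) takes the form

$$
p-W_\parallel*p=\Phi^\parallel,\qquad \dot Y-W_\perp*\dot Y=\Phi^\perp, \tag{11}
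$$

where $\Phi$ contains the nonlinear terms, the other spots, and $r$. The kernels vanish for $t<0$. For $t>0$, $W_\perp(t)=A\int_t^\infty e^{-s}g(cs)\,ds$, and $W_\parallel$ is the same with $g(r)$ replaced by $(rg(r))'$.

Integration by parts gives the Laplace transform

$$
1-\hat W_\parallel(\zeta)=\frac{\zeta-1+(1+\zeta)\hat\pi(\zeta)}{\zeta}.
$$

For imaginary $\zeta\ne0$ this does not vanish, because $|\zeta-1|=|\zeta+1|$ and $|\hat\pi|<1$. At $\zeta=0$ it equals $2-\int s\pi\,ds>1$. The kernel $W_\perp$ is a probability density, so the only imaginary zero of $1-\hat W_\perp$ is a simple one at $0$. Put $\nu=1/\int tW_\perp\,dt>0$.

Both $\hat W$ are analytic and $O(1/|\zeta|)$ in a strip about the imaginary axis. The Paley-Wiener theorem therefore gives kernels $B_\parallel,B_\perp$ on $\mathbb R$ with

$$
\hat B_\parallel=\frac1{1-\hat W_\parallel},\qquad \hat B_\perp=\frac1{1-\hat W_\perp}-\frac\nu\zeta .
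$$

Each is a delta function plus a function integrable against $e^{2\beta|t|}$, for a small fixed $\beta>0$. For bounded $\Phi$, Eq. (11) holds whenever

$$
p=B_\parallel*\Phi^\parallel,\qquad \dot Y=V+\text{const},\qquad V:=\nu\int_0^t\Phi^\perp+B_\perp*\Phi^\perp. \tag{12}
$$

The force that we use arises when one spot, the follower, crosses the wake of another, its leader. Suppose that they move on straight lines at speed $c$, in directions $e$ and $e'$, and that the angle $\psi$ from $e$ to $e'$ is $\pm60^\circ$ or $\pm120^\circ$. Let the follower reach the crossing point at $t=0$, a time $\tau\gg1$ after the leader. The argument of $F$ is then $x=cte-c(t-s+\tau)e'$. For

$$
\mathbf k=\frac{e+e'}{c(1+\cos\psi)}
$$

we have $\mathbf k\cdot x=s-\tau$, $|\mathbf k|\le2/c$ and $\mathbf k\cdot e^\perp=\tan(\psi/2)/c$. Also $|x|\ge\frac c2\max(|s-\tau|,|t|)$, so the force is $O(e^{-\tau-|t|})$. Extending the $s$ integral to $\mathbb R$ and changing variables to $x$ gives the total impulse

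$$
A\iint e^{-s}F(x)\,ds\,dt=-\,\mathbf k\,\frac{Ae^{-\tau}}{c^2|\sin\psi|}\int e^{-\mathbf k\cdot x}K(x)\,dx+O(e^{-3\tau}). \tag{13}
$$

The follower thus turns right if $\psi>0$ and left if $\psi<0$. The leader stays at least $c\tau/2$ away from the follower's present and past positions, so it is hardly affected.

We now arrange a timetable in which all turns are supplied by such crossings. Set

$$
H=\eta^{-1/15},\qquad \alpha=H^{-5},\qquad T=H^6,\qquad c_0=c-2000\,\alpha^2/c .
$$

These are the scale of the sideways excursions, the scale of the turning angles, the unit of flight time, and the mean forward speed. Note that $\eta=\alpha^3$ and $\alpha T=H$.

Let $\Gamma$ be the triangular lattice with unit spacing. We take one spot for each site $x_i\in\Gamma$, each of the six unit vectors $e_i\in\Gamma$, and each of three classes $0,1,2$. The classes have offsets $\xi=40,0,12$, respectively. The paths will be

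$$
X_i(t)=c_0Tx_i+\big(c_0t+\sqrt3H\xi_i+z_i(t)\big)e_i+Y_i(t)e_i^\perp, \tag{14}
$$

with $z_i=O(1/H)$ and $Y_i=Hn_i(t/T)+O(\log H)$.

The profile $n_i(\ell)$ interpolates linearly the values in Table I. In each round $12N\le\ell\le12N+12$, each spot takes either the direct or the zigzag profile of its class. We call an assignment of all these choices an itinerary. Modulo 12, class $j$ has *fixed* corners at $\ell=4j$ and $4j+3$, and the zigzag adds corners at $4j+1$ and $4j+2$. The straight *ramp* from $4j+3$ to $4j+12$ is the same for every itinerary. For classes $0,1,2$, the integral $E=\int n'^2d\ell$ over a round is

$$
E_{\rm direct}=20736,\ 17424,\ 36864,\qquad E_{\rm zigzag}=69536,\ 52208,\ 164768. \tag{15}
$$

Spots with the same direction stay at least $H/C$ apart, since they differ in site or in $\xi$. Spots with different directions can approach only near a time at which $x_i+\ell e_i=x_j+\ell e_j$. Such an $\ell$ is an integer, or possibly a half-integer if the directions are opposite. Near that time, nonparallel spots satisfy

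$$
c\,\mathbf k\cdot(X_j-X_i)=\sqrt3H(\xi_j-\xi_i)+z_j-z_i-\tan(\psi/2)\,(Y_i+Y_j), \tag{16}
$$

while opposite spots have transverse separation $|Y_i+Y_j|$. In either case the pair stays at least $H/C$ apart unless

$$
n_i+n_j=\sqrt3\cot(\psi/2)\,(\xi_j-\xi_i). \tag{17}
$$

The factor $\sqrt3\cot(\psi/2)$ equals $\pm3,\pm1,0$ for $\psi=\pm60^\circ,\pm120^\circ,180^\circ$.

The table and its caption show that (17) holds only at the starred entries. Hence each corner $\gamma$ has exactly one leader, and there are no other close encounters. That leader is strictly inside its ramp. The jump $d_\gamma$ of $n'$ at the corner has the sign opposite to the listed angle $\psi_\gamma$, as (13) requires.

Moving the two ends of a leader's ramp moves its wake. For displacements $y=(y_\gamma)$ of the corners, let $(Py)_\gamma$ be the linear interpolation, at the integer time $\ell_\gamma$ of $\gamma$, of the displacements at the ends of its leader's ramp. Thus $P$ averages over two fixed corners, with weights at least $1/9$.

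**Lemma 2.** *The operator $1+P$ has a bounded inverse on bounded sequences, uniformly in the itinerary.*

To see this, call a move from a corner to either end of its leader's ramp a step. Within two steps, every corner leads to one with $\ell\equiv3$ modulo 12. From there the table allows the five steps

$$
3\to4\to8\to16\to11\to3 .
$$

They rotate the direction of motion by $-120^\circ+120^\circ+60^\circ+120^\circ-60^\circ=120^\circ$. When they are performed three times, the three lattice displacements cancel, and we obtain a closed loop of odd length 15.

Suppose that $\|y\|=1$ and $\|y+Py\|\le\sigma$. If $\pm y_\gamma\ge1-\sigma'$, then $\mp y\ge1-9(\sigma+\sigma')$ at both successors of $\gamma$. Start where $|y_\gamma|\ge1-\sigma$, go to the odd loop, and go around it. For $\sigma$ below an absolute constant $\sigma_0$, this gives one corner both signs. Therefore $\|y+Py\|\ge\sigma_0\|y\|$. Since $\|P\|=1$, it follows that $\|y+sPy\|\ge\frac12\sigma_0\|y\|$ for $0\le s\le1$. Continuation from $s=0$ proves Lemma 2.

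We henceforth use the weight $\omega(t)=e^{-\beta\max(t,0)/T}$. A step changes the time by at most $9T$, so Lemma 2 also holds in the weighted supremum norm once $\beta$ is small enough.

To fit the lattice to the square, choose two vectors of $c_0T\Gamma$ within distance $c_0T$ of the two sides of the rescaled square. Let $\Xi$ be the linear map taking them to those sides. For all sufficiently large $L$ we have $\|\Xi-1\|\le\eta$. Equation (8) for the paths $\Xi X_i$ is then equation (8) for the $X_i$, with a new remainder that still satisfies (7). We use this remainder, and only itineraries periodic under the two chosen vectors. The square contains $\mathcal N\asymp L^2/(\epsilon T^2)$ spots.

We can now solve for the paths. Put $k_\gamma=\tan(\psi_\gamma/2)/c$. At a corner, consider reference motions along straight lines at speed $c$, given by (14) at time $\ell_\gamma T$ with $z=0$ and with transverse offsets $Hn+y_\gamma$ for the follower and $Hn+(Py)_\gamma$ for the leader. By (16) and (17), their delay is $\tau=-k_\gamma(y+Py)_\gamma$. Define $y^0=O(\log H)$ by

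$$
k_\gamma(y^0+Py^0)_\gamma=\log\alpha ,
$$

and let $t_\gamma=\ell_\gamma T+O(H)$ be the follower's crossing time for $y^0$. Since $P$ refers only to fixed corners, $y^0_\gamma$ and $t_\gamma$ are the same for all itineraries containing $\gamma$. For displacements $y^0+y$ the delay satisfies

$$
e^{-\tau_\gamma}=\alpha\,e^{k_\gamma(y+Py)_\gamma}. \tag{18}
$$

By (13), $\nu$ times the transverse impulse is $\operatorname{sgn}(d_\gamma)\,C_\gamma e^{-\tau_\gamma}$ to leading order, with $C_\gamma$ positive and bounded away from $0$ and $\infty$.

The unknowns are the numbers $y_\gamma$ and two functions $\phi_i,p_i$ for each spot. We require $\phi_i$ to have zero mean between consecutive corner times of spot $i$. Let $Y_i$ be the polygon through the points $(t_\gamma,\,Hn_i(\ell_\gamma)+y_\gamma^0+y_\gamma)$, plus the primitive of $\phi_i$ that vanishes at these times. Let

$$
Z_i(t)=\int_0^{\max(t,0)}(p_i+c-c_0)\,dt',\qquad z_i=\chi(HZ_i)/H,
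$$

where $\chi$ is smooth, compactly supported, and equal to the identity on $[-1,1]$. This cutoff keeps the spots on schedule artificially. We will later choose itineraries for which it never acts.

Let $\rho_i(t)=\exp(-\beta\min_\gamma|t-t_\gamma|)$, the minimum being over the corners of spot $i$. We work in the set $\mathcal S$ given by

$$
|y_\gamma|\le C_1,\qquad |\phi_i|\le H\alpha\rho_i+\alpha/H^2,\qquad |p_i|\le H\alpha\rho_i+H\alpha^2, \tag{19}
$$

where $C_1$ is fixed below. The distance $\|\delta\|$ between two points of $\mathcal S$ is the supremum of $\omega(t_\gamma)|\delta y_\gamma|$ and of $\omega|\delta\phi_i|$ and $\omega|\delta p_i|$, the last two divided by their bounds in (19). This makes $\mathcal S$ complete. To track sizes and Lipschitz constants together, we write $Q\prec Q_0$ if, throughout $\mathcal S$,

$$
|Q|\le CQ_0\quad\text{and}\quad \omega|\delta Q|\le CQ_0\|\delta\| .
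$$

In this notation $\dot Y_i\prec\alpha+H\alpha\rho_i$, and both $z_i$ and the primitive of $\phi_i$ are $\prec1/H$. Integration of the bound on $\delta p_i$ gives

$$
\omega|\delta Z_i|\le CH^{-3}\|\delta\|, \tag{20}
$$

and $\omega(|\delta X_i|+|\delta\dot X_i|)\le C\|\delta\|$. For $|t-t_\gamma|\le2H^2$, the follower and the leader deviate from their reference motions by amounts $\prec1/H$. Their distance is at least $c\tau_\gamma/2-1$. This exceeds $R$, because $\tau_\gamma=\frac13|\log\eta|+O(1)$ and $mc\ge100$. Every point of $\mathcal S$ therefore gives an admissible family.

We define $\Phi_i$ as in (11), with one convention. In the part $s\le H$ of a spot's own memory integral, we compute displacements from the velocity $(c+p_i)e_i+\dot Y_ie_i^\perp$. In all other terms we use the paths (14). If the cutoff never acts, (11) is equivalent to (8) for $t\ge H$.

There are three contributions to $\Phi_i$.

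1. The nonlinear part of the spot's own memory has a transverse component odd in $\dot Y_i$ and a longitudinal component even in $\dot Y_i$. By Taylor's formula, these are $\prec H^2\alpha^2\rho_i+H\alpha^3$ and $\prec H^2\alpha^2\rho_i+\alpha^2$, respectively.
2. The force $\Phi_\gamma$ of the leader at a corner, restricted to $s\le H^2$ and $|t-t_\gamma|\le H^2$, is $\prec\alpha e^{-|t-t_\gamma|}$. Its integral differs from the reference impulse (13) by an amount $\prec\alpha/H$.
3. All remaining terms are $\prec\alpha^3$. They are the remainder $r_i$, memory older than $H$, the force of a follower on its leader, and forces between spots at least $H/C$ apart.

Altogether,

$$
\Phi_i^\perp\prec\alpha\rho_i+H\alpha^3,\qquad \Phi_i^\parallel\prec\alpha\rho_i+\alpha^2. \tag{21}
$$

Guided by (12), let $p_i^{\rm new}=B_\parallel*\Phi_i^\parallel$. On each interval between consecutive corners, let $\phi_i^{\rm new}$ be $V_i$ minus its mean over that interval. The kernels $B$ preserve the envelopes in (21), and the intervals have lengths of order $T$, so

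$$
\phi_i^{\rm new}\prec\alpha\rho_i+\alpha/H^3,\qquad p_i^{\rm new}\prec\alpha\rho_i+\alpha^2. \tag{22}
$$

Both bounds improve on (19) by a factor $1/H$.

For the constant in (12) to be the same on adjacent intervals, the jump $S_\gamma$ in the slope of the polygon must equal the jump $J_\gamma$ in the mean of $V_i$. Let $\Lambda_\gamma$ be the piecewise linear function equal to $1$ at $t_\gamma$ and $0$ at the other corners of the spot. Then

$$
J_\gamma=\nu\int\Lambda_\gamma\Phi_i^\perp-\int\dot\Lambda_\gamma\,(B_\perp*\Phi_i^\perp).
$$

The three estimates above give $J_\gamma-\nu\int\Phi_\gamma^\perp\prec\alpha/H^3$. Also $S_\gamma-\alpha d_\gamma\prec\alpha H^{-1}\log H$. Using (13) and (18), we find

$$
J_\gamma-S_\gamma=\alpha\operatorname{sgn}(d_\gamma)\big[C_\gamma e^{k_\gamma(y+Py)_\gamma}-|d_\gamma|-\mathcal E_\gamma\big],\qquad \mathcal E_\gamma\prec H^{-1}\log H .
$$

We therefore set

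$$
y^{\rm new}=(1+P)^{-1}\Big[\frac1{k_\gamma}\log\frac{|d_\gamma|+\mathcal E_\gamma}{C_\gamma}\Big]. \tag{23}
$$

Choose $C_1$ to bound the right side of (23) whenever all $|\mathcal E_\gamma|\le1$. For small $\eta$, Lemma 2 and (22) show that the new unknowns define a map $\mathcal T:\mathcal S\to\mathcal S$ with Lipschitz constant $O(H^{-1}\log H)\le1/2$. Its unique fixed point has the spatial periodicity of the itinerary. It satisfies $J_\gamma=S_\gamma$, hence (12) and (11).

Two properties of these fixed points allow us to remove the cutoff. The first is that each spot can gain or lose ground at will. Outside neighborhoods of width $O(H)$ of its corners, (22) gives $\dot Y_i=\alpha n_i'+o(\alpha)$ and $p_i=O(\alpha^2)$. There the term quadratic in $\dot Y_i$ dominates $\Phi_i^\parallel$, so $p_i$ is a fixed multiple of $\alpha^2n_i'^2$, up to $o(\alpha^2)$. The multiple is $-1/(2c)$, because straight motion with $(c+p)^2+\dot Y^2=c^2$ is an exact solution for one spot with $r=0$. The excluded neighborhoods contribute $O(\alpha)=o(\alpha^2T)$ to $\int p_i$. Over a round with $N\ge0$, therefore, $Z_i$ changes by

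$$
\frac{H^{-4}}{2c}\big(48000-E+o(1)\big). \tag{24}
$$

By (15), the change is positive for the direct profile and negative for the zigzag, whatever the other spots do. Its magnitude lies between $H^{-4}/C_2$ and $C_2H^{-4}$ for a constant $C_2$.

The second property is that later choices have a limited effect on the present. If two itineraries agree in all rounds before time $t_N=12NT\ge0$, their fixed points satisfy

$$
|\delta Z_i(t_N)|\le CH^{-3}. \tag{25}
$$

To prove this, form a point $\mathbf x$ of the set $\mathcal S$ for the first itinerary as follows. Copy the fixed point of the second itinerary on the corners and complete intervals before $t_N$, and use zero elsewhere. The paths given by $\mathbf x$ agree with those of the second fixed point until $t_N-12T$, and differ from them by $O(H)$ afterward.

Every term of $\Phi_i$ except $r_i$ depends only on the past. Until $t_N-12T$, the two forces thus differ by at most $CH\alpha^3\omega(t_N)/\omega(t)$, by (7). Afterward, each obeys its bound (21). Moreover, $P$ acts in the same way on the fixed corners of both itineraries. The estimates leading to (22) and (23) therefore bound the weighted difference between $\mathcal T\mathbf x$ and $\mathbf x$ by $C\omega(t_N)$ at times before $t_N-24T$. At later times the same bound holds because both points lie in $\mathcal S$. The first fixed point is then within $2C\omega(t_N)$ of $\mathbf x$. Equation (20), together with (19) on the last round, gives (25).

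We now choose the itinerary one round at a time, using direct profiles for $N<0$. Fix an integer $N_0>C_2^2+1$. When $N\ge0$ is a multiple of $N_0$, each of the $\mathcal N$ spots makes an arbitrary choice. For any other $N>0$, compute $Z_i(t_N)$ for the provisional itinerary consisting of the choices already made, followed by direct profiles. Spot $i$ takes the zigzag if this value is positive, and the direct profile otherwise.

Consider the fixed point of the completed itinerary. By (25), its $Z_i(t_N)$ has the same sign as the provisional value whenever $|Z_i(t_N)|>CH^{-3}$. By (24), $N_0-1$ correcting rounds outweigh one arbitrary round. Since $Z_i(0)=0$, it follows that $Z_i=O(H^{-3})$ for all time. The cutoff never acts, and (8) holds for all $t\ge H$.

To count the resulting states, prescribe any bi-infinite sequence of arbitrary choices. Carry out the construction starting from earlier and earlier multiples of $12N_0T$. By Lemma 1 and parabolic regularity, a subsequence converges to an exact solution of (1), defined for all time, with $u<1$ and $0\le v\le C\eta^2$. In (5) the reaction term is at least $\theta|u|$ where $u<0$, so the maximum principle gives $u\ge0$. These solutions lie in the compact invariant set $\mathcal K$ of orbits on the attractor that satisfy $v\le C\eta^2$ at all times.

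Suppose that two sequences differ for a spot of class $j$ in round $N$. At time $(12N+4j+\frac14)T$, the position of this spot in one solution is at least $H/C$ from every spot of the other. The two activator fields then differ by more than $1/4$ somewhere. The topological entropy of $\mathcal K$ is consequently at least

$$
\frac{\mathcal N\log2}{12N_0T}\ \ge\ \frac{L^2}{C\epsilon T^3}.
$$

The variational principle gives an ergodic measure on $\mathcal K$ with at least half this entropy. Equation (4) then gives the lower bounds on its dimension and on its number of positive exponents.

Finally we count defects. The value $v^*=a(u^*-\theta)>a(\frac13-\theta)$ stays bounded away from zero as $\eta\to0$, whereas $v\le C\eta^2$ on $\mathcal K$. No state of $\mathcal K$ contains a defect, and the proof of the theorem is complete.

In summary, for an open set of excitable parameters, the Bär model has zero entropy in small periodic squares and has states with entropy and Lyapunov dimension of exact order $L^2$ in all large ones. This establishes the kind of scaling observed in [2], for the continuum equations, for infinite time, and for arbitrarily large systems. It extends the conclusion of [8] to two dimensions and to a standard excitable medium. It also shows that an excitable medium can be extensively chaotic with no defects at all, so the three to seven degrees of freedom per defect found in [2] cannot reflect a bound valid for all chaotic states.

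The result has definite limits. It allows the value $a=0.84$ used in [2], but it requires $b$ near $a\theta_0$ and very small $\epsilon$, and we make no claim of chaos at the values of $b$ and $\epsilon$ simulated there. Our states are built from critical nuclei and should not be expected to attract typical initial data. We have not treated no-flux boundaries, located the transition between $L_1$ and $L_2$, or shown that $D/L^2$ converges. A proof of extensivity for the turbulence produced by spiral breakup remains open.

---

[1] M. Bär and M. Eiswirth, Phys. Rev. E **48**, R1635 (1993).

[2] M. C. Strain and H. S. Greenside, Phys. Rev. Lett. **80**, 2306 (1998).

[3] K. Sugimura and H. Kori, Phys. Rev. E **92**, 062915 (2015).

[4] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982); M. Marion, SIAM J. Math. Anal. **20**, 816 (1989); P. Collet and J.-P. Eckmann, Nonlinearity **12**, 451 (1999).

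[5] A. V. Babin and M. I. Vishik, Russ. Math. Surveys **38**(4), 151 (1983).

[6] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

[7] S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[8] D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. **28**, 1713 (2010).

[9] K. Krischer and A. Mikhailov, Phys. Rev. Lett. **73**, 3165 (1994).

[10] B. V. Hokmabad *et al.*, arXiv:2012.05170; K. Daftari and K. A. Newhall, arXiv:2109.08194.

[11] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[12] C. Bonatti and L. J. Díaz, Ann. of Math. **143**, 357 (1996).

[13] E. Conway, D. Hoff, and J. Smoller, SIAM J. Appl. Math. **35**, 1 (1978).

[14] P. Thieullen, Ann. Inst. H. Poincaré C **4**, 49 (1987).

[15] M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. **59**, 197 (2020); arXiv:2006.02809.

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

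---

**TABLE I.** The timetable, with period 12 in $\ell$. Entries in parentheses belong to the zigzag profiles. A corner at time $\ell$ belongs to class $\lfloor\ell/4\rfloor$, and the last two columns give the class and relative direction of its leader.

Condition (17) requires $n_0+n_1\in\{0,\pm40,\pm120\}$, $n_1+n_2\in\{0,\pm12,\pm36\}$, or $n_0+n_2\in\{0,\pm28,\pm84\}$. Only the starred entries qualify. No two consecutive entries of a profile or a sum are opposite, so none of them vanishes at a half-integer.

For two spots of the same class, (17) requires a zero sum. With equal choices this is excluded because no profile vanishes at an integer or half-integer. With unequal choices, the sums at $\ell=4j,\dots,4j+3$ are $(366,122,158,-66)$, $(190,-26,-6,-206)$ and $(90,-246,-146,-486)$ for $j=0,1,2$. These give no such zero either.

| $\ell$ | $n_0$ | $n_1$ | $n_2$ | $n_0+n_1$ | $n_1+n_2$ | $n_0+n_2$ | leader | $\psi$ |
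|---|---|---|---|---|---|---|---|---|
| 0 | 183 | 7 | −211 | 190 | −204 | −28\* | 2 | 120° |
| 1 | 111 (11) | 29 | −179 | 140 (40\*) | −150 | −68 (−168) | (1) | (−120°) |
| 2 | 39 (119) | 51 | −147 | 90 (170) | −96 | −108 (−28\*) | (2) | (120°) |
| 3 | −33 | 73 | −115 | 40\* | −42 | −148 | 1 | −120° |
| 4 | −9 | 95 | −83 | 86 | 12\* | −92 | 2 | 120° |
| 5 | 15 | 29 (−55) | −51 | 44 (−40\*) | −22 (−106) | −36 | (0) | (−120°) |
| 6 | 39 | −37 (31) | −19 | 2 (70) | −56 (12\*) | 20 | (2) | (120°) |
| 7 | 63 | −103 | 13 | −40\* | −90 | 76 | 0 | −120° |
| 8 | 87 | −81 | 45 | 6 | −36\* | 132 | 1 | 60° |
| 9 | 111 | −59 | −51 (−195) | 52 | −110 (−254) | 60 (−84\*) | (0) | (−60°) |
| 10 | 135 | −37 | −147 (1) | 98 | −184 (−36\*) | −12 (136) | (1) | (60°) |
| 11 | 159 | −15 | −243 | 144 | −258 | −84\* | 0 | −60° |
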